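# Partial Regularity for the Fractional Harmonic Map Heat Flow in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove partial regularity for the flow $\partial_tu+(-\Delta)^su\perp T_uN$ on the flat torus of dimension at most two, for every $s\in(0,1)$. In dimension two this flow is energy-supercritical, and no monotonicity formula is known for it. We show that every finite-energy sphere-valued map that is continuous almost everywhere is the initial value of a global energy-dissipating weak solution which is classical outside a closed set. On bounded time intervals, this set projects into a compact null set in space. For an arbitrary closed target the same holds, except that the equation is asserted only off the singular set. The solutions are limits of a thresholding scheme. In place of monotonicity, we trace small-scale oscillation backwards in time and bound from below the dissipation needed to carry it to a given point.

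## 1. Introduction and main results

Let $0<s<1$ and let $N\subset\mathbb R^{m+1}$ be a smooth compact submanifold without boundary. The fractional Dirichlet energy of a map $u:\mathbb T^d\to N$ is
$$
E(u)=\frac c4\int_{\mathbb T^d}\int_{\mathbb R^d}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dy\,dx=\frac12\|(-\Delta)^{s/2}u\|_{L^2}^2,
$$
where $c=c(d,s)$ is the usual normalizing constant. Its $L^2$-gradient flow is $\partial_tu+(-\Delta)^su\perp T_uN$. If $Q(p)$ denotes the orthogonal projection onto the normal space at $p\in N$, this reads
$$
\partial_tu+(-\Delta)^su=F[u],\qquad F[u](x)=c\int_{\mathbb R^d}\frac{Q(u(x))\,(u(x)-u(y))}{|x-y|^{d+2s}}\,dy. \tag{1.1}
$$
The numerator is of order $|u(x)-u(y)|^2$, so $F[u]\in L^1$ for $u\in H^s$. For the unit sphere $\mathbb S^m$ it equals $\frac12|u(x)-u(y)|^2u(x)$. The case $s=\frac12$ is the half-harmonic map heat flow. The equation is energy-supercritical when $d>2s$.

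For the classical harmonic map heat flow, Chen and Struwe [5] constructed global weak solutions that are smooth outside a small closed set. Their proof rests on Struwe's monotonicity formula [24]. Whether (1.1) has partially regular solutions in supercritical dimensions has been an open question.

In the critical case $d=1$, $s=\frac12$, stationary solutions were studied by Da Lio and Rivière [6], and partial regularity of the flow is due to Wettstein [27] and Struwe [25]. In higher dimensions, Schikorra, Sire and Wang [23] obtained global weak solutions for spheres and homogeneous targets. Regular solutions for small data or short times were constructed in [18, 13]. Hyder, Segatti, Sire and Wang [10] and Du, Huang, Schikorra and Wang [7] proved partial regularity for a different evolution, $(\partial_t-\Delta)^su\perp T_uN$, which does have a monotonicity formula. The introduction of [7] names the lack of such a formula as a primary obstacle to partial regularity for (1.1).

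We answer the question for $d\le2$, all $s\in(0,1)$, and initial maps that are continuous almost everywhere. To our knowledge, this is the first partial regularity theorem for (1.1) in a supercritical dimension.

Let $P_t$ be the kernel of $e^{-t(-\Delta)^s}$, and let $\pi:\mathbb R^{m+1}\to N$ be a Borel map assigning to each point a nearest point of $N$. For a step size $h>0$ we consider
$$
v^n=P_h*u^n,\qquad u^{n+1}=\pi(v^n), \tag{1.2}
$$
and set $u^h(t)=u^n$ for $nh\le t<(n+1)h$. Such schemes go back to Merriman, Bence and Osher [19]. Their variational structure was found by Esedoğlu and Otto [8] and applied to sphere-valued maps by Laux and Yip [15]. Fractional kernels were used in [3]. For $s=\frac12$ and $N=\mathbb S^m$, the scheme (1.2) and the following theorem are due to Koch, Melcher and Süli [14].

**Theorem 1.1.** *Let $d\ge1$ and $u^0\in H^s(\mathbb T^d;N)$. Every sequence $h\to0$ has a subsequence along which $u^h(t)\to u(t)$ in $L^2(\mathbb T^d)$, locally uniformly in $t\ge0$. Every such limit lies in $C([0,\infty);L^2(\mathbb T^d;N))$ and satisfies $u(0)=u^0$ and*
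$$
E(u(t))+\int_0^t\|\partial_tu\|_{L^2}^2\,dt'\le E(u^0)\qquad\text{for all }t>0. \tag{1.3}
$$
*If $N=\mathbb S^m$, then $u$ solves (1.1) in the sense of distributions in $\mathbb T^d\times(0,\infty)$.*

We call $u$ *regular* in an open subset of space-time if $u$, $\partial_tu$ and all their spatial derivatives are continuous there and (1.1) holds pointwise. Interior smoothness in time fails in general even for linear nonlocal equations [4]. Define
$$
S_T=\{x\in\mathbb T^d:\ \text{there is no ball }B\ni x\text{ such that }u\text{ is regular in }B\times(0,T)\}.
$$
This is a compact set. Our main result is the following.

**Theorem 1.2.** *Let $d\in\{1,2\}$, $s\in(0,1)$ and $u^0\in H^s(\mathbb T^d;N)$. Let $u$ be any limit as in Theorem 1.1, and let $T>0$.*

*(i) Almost every point of continuity of $u^0$ lies outside $S_T$.*

*(ii) There are $\eta,C>0$, depending only on $d,s,N$, with the following property. If $|u^0(x)-u^0(y)|\le\eta$ whenever $|x-y|\le r_0$, then*
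$$
\big|\{x:\operatorname{dist}(x,S_T)<r\}\big|\le\frac{C\,T\,E(u^0)}{\log(r_0/r)}\qquad\text{for }0<r<r_0/C .
$$

Part (ii) applies to every continuous initial map. For spheres, the two theorems combine into a counterpart of the Chen–Struwe theorem.

**Corollary 1.3.** *Let $d\le2$, and let $u^0\in H^s(\mathbb T^d;\mathbb S^m)$ be continuous at almost every point. Then (1.1) has a global weak solution with initial value $u^0$ that satisfies (1.3) and is regular outside a relatively closed set $\Sigma\subset\mathbb T^d\times(0,\infty)$. For each $T$, the set $\Sigma\cap\{t<T\}$ is contained in $S_T\times(0,T)$, where $S_T$ is a compact null set.*

The proof does not show that small energy implies regularity. Instead it uses the history of the solution. Oscillation of size $\varepsilon/2$ at a length scale $\ell$ can occur only if oscillation of size $\varepsilon$ was present earlier, within a distance comparable to $\ell$. Raising the oscillation from $\varepsilon/2$ to $\varepsilon$ in time $\tau$ costs dissipation of order $\ell^d/\tau$. Hence every singularity is connected to the initial data by a chain of such events. For $d\le2$, a chain that covers a distance $R$ in time $\tau$ costs at least of order $R^d/\tau$, however small its steps are. At almost every point there is too little dissipation to pay this at all scales.

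Our estimates for small oscillation use the martingale description of harmonic maps; see [22, 26], and [21] for the nonlocal case. They are local, time-discrete relatives of the well-posedness results for small oscillation in [12, 28, 13]. Three questions remain open: the case $d\ge3$, a bound on the Hausdorff dimension of $\Sigma$, and the validity of (1.1) across $\Sigma$ for general targets.

Section 2 contains the facts we need about the kernel and the target. Theorem 1.1 is proved in Section 3. Section 4 treats regions of small oscillation, and Section 5 contains the chain argument and the proof of Theorem 1.2.

## 2. Preliminaries

We write $\alpha=2s$ and $D=\operatorname{diam}N$. Functions on $\mathbb T^d$ are identified with periodic functions on $\mathbb R^d$, and we fix an $N$-valued Borel representative of $u^0$. Unless stated otherwise, constants depend only on $d,s,N$. Hölder exponents are always non-integer.

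### 2.1. The fractional heat kernel

The kernel $P_t$ is a radial probability density on $\mathbb R^d$ with
$$
P_t(x)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad |\nabla^jP_t(x)|\le\frac{C_j\,P_t(x)}{(t^{1/\alpha}+|x|)^{j}},\qquad \lim_{t\to0}\frac{P_t(x)}t=\frac c{|x|^{d+\alpha}}\quad(x\neq0). \tag{2.1}
$$
See [1] for the first and third statements. The second follows from the first, because $\nabla P_t$ is a constant multiple of $x$ times the radial profile of the kernel in dimension $d+2$; see [2]. In particular,
$$
\int P_t(z)|z|^\gamma\,dz=C_\gamma\,t^{\gamma/\alpha}\qquad(0<\gamma<\alpha). \tag{2.2}
$$

Let $(X_j)_{j\ge0}$ be the random walk with $X_0=0$ and independent increments of density $P_h$, and let $(\mathcal F_j)$ be its filtration. Then $X_k$ has density $P_{kh}$. Lévy's inequality for symmetric walks and (2.1) give
$$
\mathbb P\Big(\max_{j\le k}|X_j|>R\Big)\le2\,\mathbb P(|X_k|>R)\le C_0\,kh\,R^{-\alpha}. \tag{2.3}
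$$

We also need a standard interior estimate.

**Lemma 2.1.** *Let $w$ be bounded on $\mathbb R^d\times(0,T)$ and solve $\partial_tw+(-\Delta)^sw=f$ in the sense of distributions in an open set $\mathcal O$. If $f\in L^\infty_tC^\gamma_x$ locally in $\mathcal O$, then $w\in L^\infty_tC_x^{\gamma'}$ locally in $\mathcal O$ for every $\gamma'<\gamma+\alpha$.*

*Proof.* Extend $P_t$ by zero for $t\le0$. Let $\chi$ be a smooth space-time cutoff, supported in a small $\delta$-neighborhood of the origin and equal to one near the origin. Put
$$
G=\chi P,\qquad \mathcal R=(\partial_t+(-\Delta)^s)\big((1-\chi)P\big).
$$
Since $P$ is the fundamental solution, $w=G*f+\mathcal R*w$ at points whose $2\delta$-neighborhood lies in $\mathcal O$.

The function $\mathcal R$ vanishes unless $0\le t\le\delta$. By (2.1) and the scaling identity $\partial_tP_t=-(\alpha t)^{-1}\operatorname{div}(xP_t)$, all its spatial derivatives are integrable. So all spatial derivatives of $\mathcal R*w$ are bounded.

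Finally, $\|\nabla^jG(t)\|_{L^1}\le C_{j,\chi}t^{-j/\alpha}$. By interpolation, convolution with $G(t)$ maps $C^\gamma$ to $C^{\gamma'}$ with norm $O(t^{-(\gamma'-\gamma)/\alpha})$ for $\gamma'>\gamma$. This is integrable in $t$ when $\gamma'<\gamma+\alpha$. ∎

### 2.2. The projection and the nonlinearity

Fix $\Pi\in C_c^\infty(\mathbb R^{m+1};\mathbb R^{m+1})$ that agrees with $\pi$ near $N$. Then $D\Pi=I-Q$ on $N$. Taylor's formula for $\Pi$ gives
$$
Q(p)(p-p')=\mathcal B(p,p')[p'-p,\,p'-p]\qquad(p,p'\in N), \tag{2.4}
$$
where $\mathcal B$ is a bilinear form depending smoothly on $(p,p')$. For every $v\in\mathbb R^{m+1}$, the vector $v-\pi(v)$ is normal to $N$ at $\pi(v)$.

**Lemma 2.2.** *For $v\in\mathbb R^{m+1}$ and $p\in N$ we have $|\pi(v)-p|\le2|v-p|$. Moreover, there is $\kappa>0$ such that every $N$-valued random variable $Z$ satisfies*
$$
\operatorname{dist}(\mathbb EZ,N)\le\kappa\operatorname{Var}Z,\qquad\text{where }\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2 .
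$$

*Proof.* The first claim follows from $|\pi(v)-v|\le|p-v|$. For the second, let $v=\mathbb EZ$ and $p=\pi(v)$. Then $|v-p|^2\le\operatorname{Var}Z$, so (2.4) gives
$$
|v-p|=|\mathbb E\,Q(p)(Z-p)|\le C\,\mathbb E|Z-p|^2=C\big(\operatorname{Var}Z+|v-p|^2\big)\le2C\operatorname{Var}Z.\qquad∎
$$

**Lemma 2.3.** *Let $u\in C([0,T];L^2(\mathbb T^d;N))$ solve (1.1) in the sense of distributions in an open set $\mathcal O$. If $u\in L^\infty_tC_x^\gamma$ locally in $\mathcal O$ for some $\gamma>s$, then $u$ is regular in $\mathcal O$.*

*Proof.* All norms in this proof are local in $\mathcal O$ and uniform in time. Let $0<\gamma'<\gamma-s$, and choose $\sigma$ with $s<\sigma<\min\{1,\gamma-\gamma'\}$. For small $|z|$ we have $\|u(\cdot+z)-u\|_{C^{\gamma'}}\lesssim|z|^\sigma$.

Write $y=x+z$ in (1.1) and split the integral with a smooth cutoff in $z$ near the origin. Since $C^{\gamma'}$ is an algebra, (2.4) bounds the $C^{\gamma'}$-norm of the near part by a multiple of
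$$
\int_{|z|<1}|z|^{2\sigma-d-2s}\,dz<\infty .
$$
The far part has the form $Q(u)(au-K*u)$, where $a$ is a constant and $K$ is a smooth kernel with integrable derivatives. Thus $F[u]\in L^\infty_tC_x^{\gamma'}$.

Lemma 2.1 now improves $\gamma$ to any exponent below $\gamma+s$. By iteration, all spatial derivatives of $u$ are locally bounded. They are continuous in time by interpolation with $C_tL^2_x$. The same then holds for $(-\Delta)^su$, and hence for $\partial_tu=-(I-Q(u))(-\Delta)^su$. ∎

## 3. Thresholding scheme and compactness

### 3.1. The dissipation identity

Define
$$
E_h(u)=\frac1{2h}\int_{\mathbb T^d}u\cdot(u-P_h*u)\,dx=\frac1{4h}\int_{\mathbb T^d}\int_{\mathbb R^d}P_h(z)|u(x+z)-u(x)|^2\,dz\,dx .
$$
Comparing Fourier multipliers shows that $E_h(u)$ increases to $E(u)$ as $h\downarrow0$, and that
$$
\|u-P_h*u\|_{L^2}^2\le2hE_h(u),\qquad E(P_h*u)\le E_h(u). \tag{3.1}
$$
The next lemma extends the exact energy-dissipation identity of [14] to general targets.

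**Lemma 3.1.** *Let $w^n=u^{n+1}-u^n$ and $g^n=|u^n-v^n|^2-|u^{n+1}-v^n|^2$. Then*
$$
E_h(u^n)-E_h(u^{n+1})=\frac1{2h}\int_{\mathbb T^d}\big(w^n\cdot P_h*w^n+g^n\big)\,dx. \tag{3.2}
$$
*Moreover, $g^n\ge0$ and $g^n\ge(1-C\operatorname{dist}(v^n,N))|w^n|^2$.*

*Proof.* Expanding the quadratic form, $2h$ times the left side of (3.2) equals
$$
\int_{\mathbb T^d}\big(|u^n|^2-|u^{n+1}|^2+2w^n\cdot v^n+w^n\cdot P_h*w^n\big)\,dx .
$$
The first three terms of the integrand add up to $g^n$. We have $g^n\ge0$ because $u^{n+1}$ is a nearest point to $v^n$. Finally,
$$
g^n=|w^n|^2+2w^n\cdot(v^n-u^{n+1}).
$$
The vector $v^n-u^{n+1}$ is normal at $u^{n+1}$, so (2.4) gives the last claim. ∎

Since $\|v^{n+1}-v^n\|_{L^2}^2\le\int w^n\cdot P_h*w^n$, we obtain $E_h(u^n)\le E(u^0)$ and
$$
\int_{\mathbb T^d}\nu_h\,dx\le2E(u^0),\qquad\text{where }\nu_h=\frac1h\sum_{n\ge0}|v^{n+1}-v^n|^2 . \tag{3.3}
$$

### 3.2. Proof of Theorem 1.1

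*Compactness.* Let $v^h$ be the piecewise linear interpolant of $(v^n)$. By (3.1) and (3.3), it is bounded in $L^\infty_tH^s_x$, and $\partial_tv^h$ is bounded in $L^2_{t,x}$. The Arzelà–Ascoli theorem gives a subsequence with $v^h\to u$ in $C_{\rm loc}([0,\infty);L^2)$ and $\partial_tv^h\rightharpoonup\partial_tu$ in $L^2$. By (3.1), $u^h$ has the same limit. So $u$ takes values in $N$ and $u(0)=u^0$.

*Energy inequality.* For fixed $h'>0$,
$$
E_{h'}(u(t))=\lim_hE_{h'}(u^h(t))\le\liminf_hE_h(u^h(t)).
$$
Hence $E(u(t))\le\liminf_hE_h(u^h(t))$. Now sum (3.2) over $n<\lfloor t/h\rfloor$. By weak lower semicontinuity, the first term on the right contributes at least $\frac12\int_0^t\|\partial_tu\|_{L^2}^2$ in the limit.

For the second term, let $\psi^h=(\Pi(v^n)-\Pi(v^{n-1}))/h$ on $[nh,(n+1)h)$ for $n\ge1$, and $\psi^h=0$ on $[0,h)$. These functions are bounded in $L^2$ by (3.3), and they converge weakly to $\partial_t\Pi(u)=\partial_tu$.

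Fix a small $\delta>0$. Let $U_h$ be the space-time set where $n\ge1$ and both $v^n$ and $v^{n-1}$ lie within $\delta$ of $N$. By (3.1), the measure of its complement tends to zero on bounded time intervals. Therefore $\mathbf 1_{U_h}\psi^h\rightharpoonup\partial_tu$. On $U_h$ we have $w^n=h\psi^h$, and so $g^n\ge(1-C\delta)h^2|\psi^h|^2$. Thus the second term contributes at least $\frac12(1-C\delta)\int_0^t\|\partial_tu\|^2_{L^2}$. Letting $\delta\to0$ proves (1.3).

*The equation for spheres.* As in [14], we use the conservation law of [17]. Write $(a\wedge b)_{ij}=a_ib_j-a_jb_i$. Since $u^{n+1}\wedge v^n=0$,
$$
u^{n+1}\wedge\frac{v^{n+1}-v^n}h=\frac1h\,u^{n+1}\wedge P_h*u^{n+1}.
$$
Tested against a smooth function $\zeta$, the right side becomes
$$
\frac1{2h}\iint P_h(z)\,\big(\zeta(x)-\zeta(x+z)\big)\,u^{n+1}(x)\wedge u^{n+1}(x+z)\,dz\,dx .
$$
By the Cauchy–Schwarz inequality and (2.1), the region $|z|<\delta$ contributes at most $C\|\nabla\zeta\|_\infty E(u^0)^{1/2}\delta^{1-s}$. The remaining part converges by (2.1) and strong $L^2$-convergence. Hence, for almost every $t$,
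$$
\int_{\mathbb T^d}\zeta\,u\wedge\partial_tu\,dx=\frac c2\int_{\mathbb T^d}\int_{\mathbb R^d}\frac{(\zeta(x)-\zeta(y))\,u(x)\wedge u(y)}{|x-y|^{d+2s}}\,dy\,dx .
$$
By density, this holds for all $\zeta\in H^s$.

For a smooth vector field $\varphi$, take $\zeta=u_i\varphi_j$ in the $(i,j)$ component and sum over $i$ and $j$. The left side becomes $\int\varphi\cdot\partial_tu$. With $a=u(x)$ and $b=u(y)$, the numerator on the right becomes
$$
-(\varphi(x)-\varphi(y))\cdot(a-b)+\tfrac12|a-b|^2\big(\varphi(x)\cdot a+\varphi(y)\cdot b\big).
$$
This is the weak form of (1.1). ∎

## 4. Regularity under small oscillation

The results of this section hold in every dimension. Let $\ell_k=(kh)^{1/\alpha}$ be the length scale associated with $k$ steps. We measure oscillation at this scale by
$$
V_k^n(x)=\min_{p\in N}\big(P_{kh}*|u^n-p|^2\big)(x),\qquad k\ge1,\ n\ge0 .
$$

### 4.1. Comparison with the linear flow

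For $n\ge1$, the one-step variance
$$
q^n=P_h*|u^{n-1}|^2-|v^{n-1}|^2
$$
satisfies $0\le q^n\le V_1^{n-1}$. Lemma 2.2 gives $|u^n-v^{n-1}|\le\kappa q^n$. We accumulate $q$ along the random walk, run backwards in time:
$$
\Phi^n(x;k,R)=\mathbb E\sum_{0\le j<\sigma}q^{n-j}(x+X_j),\qquad\sigma=\min\big\{k,\ n,\ \min\{j:|X_j|>R\}\big\}.
$$
This quantity is nondecreasing in $k$ and in $R$.

**Lemma 4.1.** *Suppose that $C_0khR^{-\alpha}\le\frac12$, and that $\Phi^{n'}(y;k,R)\le\beta$ for $|y-x|\le R'$ and $1\le n'\le n$. Then $\Phi^n(x;2k,R')\le4\beta$.*

*Proof.* Let $\sigma$ be the stopping time in the definition of $\Phi^n(x;2k,R')$. Cut the walk into consecutive blocks. A block ends after $k$ steps, or earlier if the displacement from its starting point exceeds $R$.

A block that starts before $\sigma$ starts within distance $R'$ of $x$. By the strong Markov property, its contribution has conditional expectation at most $\beta$. The blocks are independent, and by (2.3) each has full length $k$ with probability at least $\frac12$. No block starts before $\sigma$ once two full blocks have occurred. So the expected number of contributing blocks is at most $4$. ∎

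The next lemma improves a small bound on $\Phi$. It uses the classical energy inequality for increasing processes, familiar from the theory of BMO martingales [11].

**Lemma 4.2.** *Let $1\le k\le n$. Suppose that $\Phi^{n'}(y;k,2R)\le1/(8\kappa^2)$ for $|y-x|\le R$ and $1\le n'\le n$. Then*
$$
\Phi^n(x;k,R)\le4V_k^{n-k}(x)+4D^2C_0\,khR^{-\alpha}, \tag{4.1}
$$
$$
|u^n(x)-P_{kh}*u^{n-k}(x)|\le C\big(V_k^{n-k}(x)+khR^{-\alpha}\big). \tag{4.2}
$$

*Proof.* Write $\Phi=\Phi^n(x;k,R)$, with stopping time $\sigma$, and set
$$
M_j=u^{n-j}(x+X_j),\qquad q_j=q^{n-j}(x+X_j),\qquad A_j=\sum_{i<j}q_i .
$$
For $j<k$ we have $\mathbb E[M_{j+1}\mid\mathcal F_j]=v^{n-j-1}(x+X_j)$, and the conditional variance of $M_{j+1}$ is $q_j$. Thus $b_j=M_j-\mathbb E[M_{j+1}\mid\mathcal F_j]$ satisfies $|b_j|\le\kappa q_j$. The process
$$
Y_j=M_j-M_0+\sum_{i<j}b_i
$$
is a martingale with $\mathbb EY_\sigma=0$ and $\mathbb E|Y_\sigma|^2=\mathbb EA_\sigma=\Phi$.

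If $j\le i<\sigma$, then $|X_j|\le R$ and $|X_i-X_j|\le2R$. The hypothesis therefore gives $\mathbb E[A_\sigma-A_j\mid\mathcal F_j]\le1/(8\kappa^2)$ on $\{j<\sigma\}$. Consequently,
$$
\mathbb EA_\sigma^2\le2\,\mathbb E\sum_{j<\sigma}q_j(A_\sigma-A_j)\le\frac{\Phi}{4\kappa^2}.
$$
Adding a constant to a centered random variable does not decrease its $L^2$-norm. Hence, for every $p\in N$,
$$
\Phi^{1/2}\le\|Y_\sigma+M_0-p\|_2\le\|M_\sigma-p\|_2+\kappa\|A_\sigma\|_2\le\|M_\sigma-p\|_2+\tfrac12\Phi^{1/2}.
$$
Also $\mathbb E|M_\sigma-p|^2\le\mathbb E|M_k-p|^2+D^2\,\mathbb P(\sigma<k)$. Minimizing over $p$ and using (2.3) gives (4.1).

For (4.2), note that $\mathbb EM_k=P_{kh}*u^{n-k}(x)$ and
$$
|M_0-\mathbb EM_k|\le|M_0-\mathbb EM_\sigma|+D\,\mathbb P(\sigma<k)\le\kappa\Phi+D\,\mathbb P(\sigma<k).\qquad∎
$$

**Proposition 4.3.** *There are $\varepsilon_*>0$ and $L\ge1$ with the following property. Let $K\ge1$ be an integer and $R\ge L\ell_K$. Suppose that*
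$$
V_k^{n'}(y)\le\varepsilon_*\qquad\text{for }|y-x|\le4R,\quad1\le k\le K,\quad0\le n'<n .
$$
*Then (4.2) holds for $1\le k\le\min\{K,n\}$.*

*Proof.* Put $\beta=1/(32\kappa^2)$ and $\varepsilon_*=\beta/8$. Choose $L_0$ so that
$$
C_0L_0^{-\alpha}\le\tfrac12,\qquad 4D^2C_0L_0^{-\alpha}\le\tfrac\beta2 .
$$
Let $r_i=L_0\ell_{2^i}$ and $a_i=4R-3(r_1+\dots+r_i)$, with $a_0=4R$. The $r_i$ grow geometrically, so for $L$ large enough we have $a_i\ge3R$ whenever $2^i\le K$. We claim that, for these $i$,
$$
\Phi^{n'}(y;2^i,r_i)\le\beta\qquad\text{for }|y-x|\le a_i,\quad1\le n'\le n. \tag{4.3}
$$

For $i=0$, the left side is $q^{n'}(y)\le\varepsilon_*$. Assume (4.3) for $i$, and let $2^{i+1}\le K$ and $|y-x|\le a_{i+1}$. Lemma 4.1 gives
$$
\Phi^{n'}(y';2^{i+1},2r_{i+1})\le4\beta=\frac1{8\kappa^2}\qquad\text{for }|y'-y|\le r_{i+1},\quad 1\le n'\le n.
$$
Now apply (4.1) at $(y,n')$ with $k=\min\{2^{i+1},n'\}$ and radius $r_{i+1}$. It yields
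$$
\Phi^{n'}(y;2^{i+1},r_{i+1})\le4\varepsilon_*+\beta/2=\beta,
$$
which proves the claim.

Take the largest $i$ with $2^i\le K$. Another application of Lemma 4.1 gives $\Phi^{n'}(y;K,2R)\le4\beta$ for $|y-x|\le R$ and $1\le n'\le n$. The conclusion follows from Lemma 4.2. ∎

### 4.2. Hölder estimates and the limit equation

Fix an exponent $\theta$ with $s<\theta<\min\{1,\alpha\}$, say the midpoint of this interval.

**Proposition 4.4.** *There are $\varepsilon_0,C_1,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and suppose that*
$$
V_k^n(y)\le4\varepsilon^2\qquad\text{for }|y-x_*|\le r,\quad\ell_k\le r,\quad0\le nh\le T. \tag{4.4}
$$
*Set $\varrho(x,n)=\min\{r/2-|x-x_*|,\ \ell_n\}$. If $nh\le T$ and $\varrho(x,n)\ge C_1\ell_1$, then*
$$
|u^n(y)-u^n(x)|\le C\Big(\frac{|y-x|}{\varrho(x,n)}\Big)^\theta\qquad\text{for all }y\in\mathbb R^d. \tag{4.5}
$$

*Proof.* Take $C_1=\max\{4L,2^{1/\alpha}\}$ and assume $4\varepsilon_0^2\le\varepsilon_*$. Define
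$$
\Theta=\sup\Big\{V_k^n(x)\Big(\frac{\varrho(x,n)}{\ell_k}\Big)^\theta:\ \varrho(x,n)>0,\ nh\le T,\ k\ge1\Big\}.
$$
This is finite because $\ell_k\ge\ell_1>0$. The pairs with $\varrho(x,n)<C_1\ell_1$ contribute at most $D^2C_1^\theta$.

Fix a pair $(x,n)$ with $\varrho=\varrho(x,n)\ge C_1\ell_1$. Write $\lambda_i=\ell_{2^i}$, and let $I$ be maximal with $\lambda_I\le\varrho/C_1$. Then $2^I\le n/2$, $L\lambda_I\le r/8$, and $\lambda_I$ is comparable to $\varrho$. We have the telescoping sum
$$
v^{n-1}=P_{2^Ih}*u^{n-2^I}+\sum_{0\le i<I}P_{2^ih}*e_i,\qquad e_i=u^{n-2^i}-P_{2^ih}*u^{n-2^{i+1}}. \tag{4.6}
$$

*Step 1.* Let $0<\gamma\le\theta$ and $H\ge1$. Suppose that $|e_i|\le H(\lambda_i/\varrho)^\gamma$ on $B_{\varrho/2}(x)$ for all $i<I$. We claim that
$$
|u^n(y)-u^n(x)|\le C_\gamma H\big(|y-x|/\varrho\big)^\gamma\qquad\text{for all }y. \tag{4.7}
$$
Only $y\in B_{\varrho/4}(x)$ needs to be considered. Since $|e_i|\le D$ everywhere, (2.1) gives on this ball
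$$
|P_{2^ih}*e_i|+\lambda_i|\nabla P_{2^ih}*e_i|\le CH(\lambda_i/\varrho)^\gamma+C(\lambda_i/\varrho)^\alpha\le CH(\lambda_i/\varrho)^\gamma .
$$
The first term in (4.6) has gradient at most $C/\varrho$. Therefore
$$
|v^{n-1}(y)-v^{n-1}(x)|\le C\frac{|y-x|}\varrho+CH\sum_{i<I}\Big(\frac{\lambda_i}\varrho\Big)^\gamma\min\Big\{1,\frac{|y-x|}{\lambda_i}\Big\}\le C_\gamma H\Big(\frac{|y-x|}\varrho\Big)^\gamma .
$$
On the same ball, $\operatorname{dist}(v^{n-1},N)^2\le V_1^{n-1}\le4\varepsilon^2$. For small $\varepsilon_0$ we thus have $u^n=\Pi(v^{n-1})$ there, and (4.7) follows.

*Step 2.* Let $y\in B_{\varrho/2}(x)$ and $i<I$. Proposition 4.3, with $R=r/8$ and $K=2^I$, gives
$$
|e_i(y)|\le CV_{2^i}^{n-2^{i+1}}(y)+C(\lambda_i/r)^\alpha .
$$
Since $n-2^{i+1}\ge n/2$, we have $\varrho(y,n-2^{i+1})\ge\varrho/C$. Hence
$$
|e_i(y)|\le C\min\big\{\varepsilon^2,\ \Theta(\lambda_i/\varrho)^\theta\big\}+C(\lambda_i/\varrho)^\alpha. \tag{4.8}
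$$
Bound the minimum by the geometric mean. Then Step 1 applies with $\gamma=\theta/2$ and $H=C(1+\varepsilon\Theta^{1/2})$. Squaring (4.7) and using (2.2), we find
$$
V_k^n(x)\le C(1+\varepsilon^2\Theta)(\ell_k/\varrho)^\theta\qquad\text{for all }k\ge1 .
$$
Thus $\Theta\le C+C\varepsilon^2\Theta$, and so $\Theta\le C$ if $\varepsilon_0$ is small. Returning to (4.8), we can now apply Step 1 with $\gamma=\theta$ and $H=C$. This is (4.5). ∎

**Proposition 4.5.** *Let $u^h\to u$ as in Theorem 1.1. Suppose that (4.4) holds along a further subsequence, with fixed $x_*,r,T$ and $\varepsilon\le\varepsilon_0$. Then $u$ is regular in $\mathcal O=B_{r/4}(x_*)\times(0,T)$.*

*Proof.* We work on a compact subset of $\mathcal O$, on which the constants may depend. By (4.5) and the convergence in $L^2$, we have $u^h\to u$ uniformly there. The limit inherits the Hölder bound.

By (4.5) and (2.2), $|v^n-u^n|\le Ch^{\theta/\alpha}$. Since $2\theta>\alpha$, Taylor expansion of $\Pi$ at $u^n$ gives
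$$
u^{n+1}=\Pi(v^n)=v^n+Q(u^n)(u^n-v^n)+o(h).
$$
Equivalently,
$$
\frac{u^{n+1}-u^n}h+\frac{u^n-P_h*u^n}h=\int\frac{P_h(z)}h\,Q(u^n)\big(u^n-u^n(\cdot+z)\big)\,dz+o(1).
$$
The left side converges in the sense of distributions to $\partial_tu+(-\Delta)^su$. By (2.1), (2.4) and (4.5), the integrand on the right is bounded by the integrable function $C\min\{1,|z|^{2\theta}\}|z|^{-d-\alpha}$. For fixed $(x,t)$ it converges locally in measure in $z$. So the right side converges boundedly to $F[u]$.

Hence $u$ solves (1.1) in $\mathcal O$. Since $\theta>s$, Lemma 2.3 applies. ∎

## 5. Partial regularity

### 5.1. Oscillation has a predecessor

The dissipation (3.3) controls the increments of $v^n$. We therefore introduce a second measure of oscillation,
$$
\omega_k^n(x)=\min_{p\in N}\big(P_{kh}*|v^n-p|^2\big)^{1/2}(x).
$$
Lemma 2.2 and Jensen's inequality give
$$
V_k^{n+1}\le4(\omega_k^n)^2,\qquad(\omega_k^n)^2\le V_{k+1}^n. \tag{5.1}
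$$
The triangle inequality in $L^2(P_{kh})$ gives
$$
|\omega_k^{n+1}-\omega_k^n|^2\le P_{kh}*|v^{n+1}-v^n|^2. \tag{5.2}
$$

**Lemma 5.1.** *For every sufficiently small $\varepsilon>0$ there is $\Lambda\ge1$ with the following property. Let $x\in\mathbb R^d$, $k\ge1$ and $n\ge0$. Suppose that*

*(a) for some $p\in N$, we have $|u^0(y)-p|\le\varepsilon^2$ whenever $|y-x|\le\Lambda\ell_k$;*

*(b) $\omega_j^{n'}(y)\le\varepsilon$ whenever $|y-x|+\ell_j\le\Lambda\ell_k$ and $0\le n'<n$.*

*Then $V_k^n(x)\le\varepsilon^2/4$ and $\omega_k^n(x)\le\varepsilon/2$.*

For $n=0$, hypothesis (b) is empty.

*Proof.* The constants $C$ in this proof do not depend on $\varepsilon$. Set
$$
K=k\lceil\varepsilon^{-8}\rceil,\qquad R=\varepsilon^{-4/\alpha}\ell_K,\qquad\Lambda=6\,\varepsilon^{-4/\alpha}\lceil\varepsilon^{-8}\rceil^{1/\alpha}.
$$
Then $\Lambda\ell_k=6R$ and $KhR^{-\alpha}=\varepsilon^4$. For small $\varepsilon$ we also have $R\ge L\ell_K$ and $4\varepsilon^2\le\varepsilon_*$.

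By (a) and (2.3),
$$
\big(P_{jh}*|u^0-p|^2\big)(y)\le C\varepsilon^4\qquad\text{for }|y-x|\le5R,\quad0\le j\le K, \tag{5.3}
$$
where $P_0*$ is the identity. Combining this with (b) and (5.1), we get
$$
V_j^{n'}(y)\le4\varepsilon^2\qquad\text{for }|y-x|\le5R,\quad1\le j\le K,\quad0\le n'<n .
$$
Let $K'=\min\{K,n\}$. Proposition 4.3 gives
$$
|u^n(y)-P_{K'h}*u^{n-K'}(y)|\le C\varepsilon^2\qquad\text{for }|y-x|\le R .
$$
This is trivial if $n=0$.

If $K'=n$, the convolution is within $C\varepsilon^2$ of $p$ by (5.3). If $K'=K$, its gradient is at most $C/\ell_K$. In both cases,
$$
|u^n(y)-u^n(x)|\le C\varepsilon^2\qquad\text{for }|y-x|\le\varepsilon^2\ell_K .
$$
For $j\in\{k,k+1\}$ it follows from (2.3) that
$$
V_j^n(x)\le C\varepsilon^4+C\,\frac{j}{\varepsilon^{2\alpha}K}\le C\varepsilon^4\le\frac{\varepsilon^2}4 .
$$
The bound on $\omega_k^n(x)$ follows from (5.1). ∎

We now fix $\varepsilon\le\varepsilon_0$ for which Lemma 5.1 holds, together with the corresponding $\Lambda$. Both depend only on $d,s,N$. A triple $(x,k,n)$ is called *active* if $\omega_k^n(x)>\varepsilon$.

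### 5.2. The cost of reaching a point

For $r_0>0$ let
$$
\mathcal G(r_0)=\{x_*:\ |u^0(y)-u^0(x_*)|\le\varepsilon^2\text{ whenever }|y-x_*|\le r_0\},
$$
and put $R_j=r_0\,(2+2\Lambda)^{-j}$.

**Proposition 5.2.** *Let $d\le2$, $x_*\in\mathcal G(r_0)$ and $J\ge1$. Suppose that there is an active triple $(x,k,n)$ with $|x-x_*|+\ell_k\le R_{J+1}$ and $nh\le T$. Then*
$$
J^2\le C_2\,T\sum_{j=1}^J\big(P_{R_j^\alpha}*\nu_h\big)(x_*),
$$
*where $C_2$ depends only on $d,s,N$.*

*Proof. Step 1: the chain.* Starting from the given triple, we construct active triples $(x_i,k_i,n_i)$, $i=0,1,\dots$. Write
$$
l_i=\ell_{k_i},\qquad\rho_i=|x_i-x_*|+l_i .
$$
Suppose that $\rho_i\le R_1$. Then $|x_i-x_*|+\Lambda l_i\le r_0$, so hypothesis (a) of Lemma 5.1 holds at $(x_i,k_i)$. In particular, $\omega_{k_i}^0(x_i)\le\varepsilon/2$.

Let $m_i$ be the largest index below $n_i$ with $\omega_{k_i}^{m_i}(x_i)\le\varepsilon/2$. Then $\omega_{k_i}^{m_i+1}(x_i)>\varepsilon/2$, so hypothesis (b) must fail at time $m_i+1$. Thus there is an active triple $(x_{i+1},k_{i+1},n_{i+1})$ with
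$$
n_{i+1}\le m_i<n_i,\qquad\rho_{i+1}\le\rho_i+\Lambda l_i\le(1+\Lambda)\rho_i. \tag{5.4}
$$
We stop when $\rho_i>R_1$. This happens after finitely many steps, because the $n_i$ decrease strictly.

*Step 2: the cost of one link.* Set
$$
\tau_i=(n_i-m_i)h,\qquad\mu_i=\frac1h\sum_{m_i\le n'<n_i}|v^{n'+1}-v^{n'}|^2 .
$$
By (5.4), the intervals $[m_i,n_i)$ are pairwise disjoint. Hence
$$
\sum_i\tau_i\le T,\qquad\sum_i\mu_i\le\nu_h. \tag{5.5}
$$
Between the times $m_i$ and $n_i$, the quantity $\omega_{k_i}(x_i)$ increases by more than $\varepsilon/2$. So (5.2) and the Cauchy–Schwarz inequality give
$$
\varepsilon^2/4\le\tau_i\,(P_{k_ih}*\mu_i)(x_i).
$$
If $\rho_i\le R$, then by (2.1)
$$
P_{k_ih}(x_i-y)\le Cl_i^{-d}\Big(1+\frac{|x_i-y|}R\Big)^{-d-\alpha}\le C\Big(\frac R{l_i}\Big)^dP_{R^\alpha}(x_*-y).
$$
Since $l_i\le R$ and $d\le2$, we conclude that
$$
\Big(\frac{l_i}R\Big)^2\le\Big(\frac{l_i}R\Big)^d\le C\,\tau_i\,(P_{R^\alpha}*\mu_i)(x_*)\qquad\text{whenever }\rho_i\le R. \tag{5.6}
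$$
This is the only place where the restriction on $d$ is used.

*Step 3: summation over scales.* For $1\le j\le J+1$, let $i_j\ge1$ be the first index with $\rho_{i_j}>R_j$. For $1\le j\le J$, define
$$
\mathcal I_j=\{i:\ i_{j+1}\le i<i_j\},\qquad T_j=\sum_{i\in\mathcal I_j}\tau_i .
$$
The sets $\mathcal I_j$ are pairwise disjoint, and $\rho_i\le R_j$ for $i\in\mathcal I_j$. By (5.4), $\rho_{i_{j+1}}\le(1+\Lambda)R_{j+1}=R_j/2$. Therefore
$$
\frac{R_j}2\le\rho_{i_j}-\rho_{i_{j+1}}\le\Lambda\sum_{i\in\mathcal I_j}l_i .
$$
Now use (5.6) with $R=R_j$, the Cauchy–Schwarz inequality and (5.5):
$$
1\le C\sum_{i\in\mathcal I_j}\tau_i^{1/2}\big(P_{R_j^\alpha}*\mu_i\big)^{1/2}(x_*)\le C\,T_j^{1/2}\big(P_{R_j^\alpha}*\nu_h\big)^{1/2}(x_*).
$$
Sum over $j$ and apply the Cauchy–Schwarz inequality once more. Since $\sum_jT_j\le T$, this proves the proposition. ∎

### 5.3. Proof of Theorem 1.2

Let $h\to0$ along a sequence with $u^h\to u$. Fix $r_0>0$ and $J\ge1$, and define
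$$
\Psi_J=\liminf_{h\to0}\sum_{j=1}^JP_{R_j^\alpha}*\nu_h,\qquad Z_J=\{x\in\mathbb T^d:\ C_2T\,\Psi_J(x)\ge J^2\}.
$$
By Fatou's lemma and (3.3), $\int_{\mathbb T^d}\Psi_J\le2JE(u^0)$. Chebyshev's inequality gives
$$
|Z_J|\le\frac{2C_2\,T\,E(u^0)}J. \tag{5.7}
$$

Let $x_*\in\mathcal G(r_0)\setminus Z_J$. By Proposition 5.2, there is a subsequence, depending on $x_*$, along which no triple with $|x-x_*|+\ell_k\le R_{J+1}$ and $nh\le T$ is active.

For all such triples we have $V_k^n(x)\le4\varepsilon^2$. This follows from (5.1) if $n\ge1$, and from Lemma 5.1 if $n=0$. Hence (4.4) holds with $r=R_{J+1}/2$. By Proposition 4.5, $u$ is regular in $B_{R_{J+1}/8}(x_*)\times(0,T)$. We have shown that
$$
\mathcal G(r_0)\cap\{x:\ \operatorname{dist}(x,S_T)<R_{J+1}/8\}\subset Z_J. \tag{5.8}
$$

Letting $J\to\infty$ in (5.7) and (5.8) shows that $\mathcal G(r_0)\cap S_T$ is a null set. Every point of continuity of $u^0$ belongs to $\mathcal G(1/i)$ for some integer $i$. This proves (i).

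For (ii), take $\eta=\varepsilon^2$, so that $\mathcal G(r_0)=\mathbb T^d$. Given $r<r_0/C$ with $C$ large, let $J$ be maximal with $R_{J+1}/8\ge r$. Then $J\ge C^{-1}\log(r_0/r)$, and the claim follows from (5.7) and (5.8). ∎

*Proof of Corollary 1.3.* Let $u$ be a limit from Theorem 1.1, and let $\Sigma$ be the complement of the largest open set in which $u$ is regular. By definition, $\Sigma\cap\{t<T\}\subset S_T\times(0,T)$. By Theorem 1.2(i), $|S_T|=0$. ∎
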